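\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\MM}{\overline{m}}
\newcommand{\mm}{\underline{m}}
\newcommand{\oS}{\overline{S}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\conv}{conv}
\newenvironment{abc}{\begin{enumerate}[{\rm (a)}]}{\end{enumerate}}
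\newenvironment{iiv}{\begin{enumerate}[{\rm (i)}]}{\end{enumerate}}

\title{Sums of translates on the torus with arbitrary concave kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farkas, Nagy and R\'ev\'esz solved the minimax problem for
$F=K_0+\sum_{j=1}^nK_j(\cdot-y_j)$ on the torus for strictly concave kernels
that are either all smooth or all have an infinite slope at the origin.
We remove these assumptions. For arbitrary concave kernels the minimax value is
the least of the maximin values of the $n!$ orderings of the nodes, and it is
attained at an equioscillating node system. This remains true when the sum is
replaced by a quasi-concave function of all the variables $t-y_j$.
For strictly concave kernels every ordering has exactly one equioscillation
point, and we identify all minimizers among these points.

We also determine when an arbitrary external field can be added. An
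equioscillating minimizer exists for every field if and only if the
(non-constant) kernels are positive multiples of one another, up to additive
constants. As applications on the interval, we extend Fenton's minimax theorem
to different kernels and prove the intertwining conjecture of Farkas, Nagy and
R\'ev\'esz.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Our subject is an equilibrium phenomenon on the torus $\TT=\RR/2\pi\ZZ$.
A \emph{concave kernel} is a function $K:\TT\to[-\infty,\infty)$ which is
continuous (always in the extended sense), and finite and concave on
$(0,2\pi)$. It is \emph{singular} if $K(0)=-\infty$. Ambrus, Ball and
Erd\'elyi \cite{ABE} conjectured, and Hardin, Kendall and Saff \cite{HKS}
proved for even $K$, that the maximum of a sum of translates of $K$ is smallest
for equally spaced nodes. Earlier, Fenton \cite{Fenton} had studied a related
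problem on the interval, whose solution has equal maxima between consecutive
nodes.

Farkas, Nagy and R\'ev\'esz \cite{FNR} found that this equality of maxima
persists when every node carries its own kernel. Let $n\ge1$, let
$K_0,\dots,K_n$ be concave kernels, and put
\[
F(\yy,t):=\sum_{j=0}^nK_j(t-y_j),\qquad \yy=(y_1,\dots,y_n),\quad y_0:=0.
\]
The \emph{nodes} $y_0,\dots,y_n$ cut $\TT$ into $n+1$ closed arcs, some of
which are single points if nodes coincide. Let $\MM(\yy)$ be the largest and
$\mm(\yy)$ the smallest of the maxima of $F(\yy,\cdot)$ on these arcs. If
$\mm(\yy)=\MM(\yy)$, then $\yy$ is an \emph{equioscillation point}. Each
permutation $\sigma$ of $\{1,\dots,n\}$ determines a \emph{simplex}
\[
S=S_\sigma:=\{\yy\in\RR^n:0<y_{\sigma(1)}<\dots<y_{\sigma(n)}<2\pi\},
\]
with closure $\oS\subseteq[0,2\pi]^n$. The extremal quantities are
\[
M:=\min_{\TT^n}\MM,\qquad M(S):=\inf_S\MM,\qquad m(S):=\sup_S\mm .
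\]
The main result of \cite{FNR}, Theorem 1.3 there, is the following.

\begin{thm}[Farkas, Nagy, R\'ev\'esz]\label{thm:FNR}
Let $K_0,\dots,K_n$ be strictly concave kernels. Assume either that all of them
belong to $\mathrm C^1(0,2\pi)$, or that each has an infinite slope at one or
both ends of $(0,2\pi)$. Then $M$ is attained at an equioscillation point in
some open simplex $S$. Moreover, $M(S)=M=m(S)$, and $S$ has the \emph{Sandwich
Property}: $\mm(\xx)\le\MM(\yy)$ for all $\xx,\yy\in S$.
\end{thm}

Later work went in a different direction, namely multiples $K_j=r_jK$ of one
kernel together with a general external field. For the interval this was done
in \cite{Sbornik,JMAA,Ural}. For the torus it was done by Nagy and R\'ev\'esz
\cite{NR} when $K$ is singular. Different kernels are allowed in the
homeomorphism theorems \cite[Corollary 9.3]{FNR} and \cite{Homeo}. These give
uniqueness of equioscillation points, but they require singular kernels. As far
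as we know, Theorem \ref{thm:FNR} is still the best minimax theorem for general
systems of kernels.

Our main result needs no assumption besides concavity. Write $D_\pm$ for the
one-sided derivatives, and let
\[
\gamma_j:=\lim_{t\downarrow0}D_+K_j(t)-\lim_{t\uparrow2\pi}D_-K_j(t),\qquad
\kappa_j:=\sup_{0<t<2\pi}\bigl(D_-K_j(t)-D_+K_j(t)\bigr)
\]
be the total decrease and the supremum of the jumps of the slope of $K_j$.

\begin{thm}\label{thm:main}
Let $K_0,\dots,K_n$ be arbitrary concave kernels.
\begin{abc}
\item We have $M=\min_\sigma m(S_\sigma)$. Call a simplex $S$ \emph{optimal} if
$m(S)=M$. For every optimal $S$ there is an equioscillation point $\ww\in\oS$
with $\MM(\ww)=M$. Moreover, $M(S)=M=m(S)$ and
\begin{equation}\label{eq:sandwich}
\mm(\xx)\le M\le\MM(\yy)\qquad(\xx,\yy\in\oS).
\end{equation}
\item If the kernels are strictly concave, then every closed simplex contains
exactly one equioscillation point. The minimum points of $\MM$ are precisely
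the equioscillation points in the closures of the optimal simplexes. Both
inequalities in \eqref{eq:sandwich} are strict for $\xx,\yy\ne\ww$.
\item Suppose that for all $i\ne j$
\begin{equation}\label{eq:pair}
\gamma_i+\gamma_j=\infty\qquad\text{or}\qquad
\gamma_i+\gamma_j>\sum_{k\ne i,j}\kappa_k .
\end{equation}
Then the nodes of every equioscillation point are pairwise different.
\end{abc}
\end{thm}

Each of the two alternatives in Theorem \ref{thm:FNR} implies \eqref{eq:pair},
so that theorem is a special case. The strict inequality in \eqref{eq:pair}
cannot be replaced by $\ge$, and (b) can fail as soon as one kernel is not
strictly concave (Section \ref{sec:proof}). Part (a) by itself could also be
reached from Theorem \ref{thm:FNR} by approximating the kernels. We give a
direct proof, which does not even use that $F$ is a sum. It also computes
$M(S)$ for \emph{every} simplex, and so decides which simplexes have the
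Sandwich Property (Theorem \ref{thm:value}).

One would next like a common extension of \cite{FNR} and \cite{NR}, with
different kernels \emph{and} an arbitrary field. By a \emph{field} we mean an
upper semicontinuous function $J:\TT\to[-\infty,\infty)$ which is finite at
more than $n+1$ points. In this problem all $n+1$ nodes are free,
\begin{equation}\label{eq:FJ}
F(\yy,t):=J(t)+f(\yy,t),\qquad f(\yy,t):=\sum_{j=0}^nK_j(t-y_j),\qquad
\yy\in\TT^{n+1},
\end{equation}
and $\MM$, $\mm$ and equioscillation are defined as before. Our second result
shows that the common extension is false, and determines exactly the kernels
for which it is true.

\begin{thm}\label{thm:field}
For non-constant concave kernels $K_0,\dots,K_n$ the following are equivalent.
\begin{iiv}
\item For every continuous field $J:\TT\to\RR$, some minimum point of $\MM$ on
$\TT^{n+1}$ is an equioscillation point.
\item For every field and every prescribed cyclic order of the nodes
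(coincidences allowed), both the minimum of $\MM$ and the maximum of $\mm$ are
attained at equioscillation points.
\item There are a concave kernel $K$ and numbers $r_j>0$, $\beta_j\in\RR$ such
that $K_j=r_jK+\beta_j$ for $j=0,\dots,n$.
\end{iiv}
\end{thm}

For singular $K$, the implication (iii)$\Rightarrow$(ii) is due to Nagy and
R\'ev\'esz \cite[Theorems 14 and 15]{NR}. They do not assume semicontinuity,
but for singular kernels the upper semicontinuous regularization of $J$ has the
same arc maxima as $J$.

In Section \ref{sec:setting} we turn the minimax problem into a question about
lattice translates of a convex set. Section \ref{sec:value} answers it by two
known topological tools, the lemma of Knaster, Kuratowski and Mazurkiewicz and
a covering lemma of Balitskiy. Local minima are studied in Section
\ref{sec:local} and uniqueness in Section \ref{sec:unique}. Theorem
\ref{thm:main} is proved in Section \ref{sec:proof} and Theorem \ref{thm:field}
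in Section \ref{sec:field}. In Section \ref{sec:interval} we apply the same
ideas on the interval. There we treat different kernels, as proposed in the
introduction of \cite{FNR}, and we prove the conjecture of \cite{Ural}.

\section{The setting of the problem}\label{sec:setting}

In this section we show that all arc maxima are translates of one function.
Additivity plays no role before Section \ref{sec:unique}, so we work with the
following notion.

\begin{definition}
A \emph{joint kernel} is a continuous function
$\Phi:\TT^{n+1}\to[-\infty,\infty)$ which is finite on $(0,2\pi)^{n+1}$ and
quasi-concave on $Q:=[0,2\pi]^{n+1}$, that is,
\[
\Phi((1-\alpha)\uu+\alpha\uu')\ge\min\{\Phi(\uu),\Phi(\uu')\}
\qquad(\uu,\uu'\in Q,\ 0<\alpha<1).
\]
We say \emph{strictly} quasi-concave if the inequality is strict whenever
$\uu\ne\uu'$ and the right-hand side is finite.
\end{definition}

The sum $\Phi(\uu)=\sum_jK_j(u_j)$ of concave kernels is a joint kernel, and it
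is strictly quasi-concave if all $K_j$ are strictly concave. Another example is
$\min_jK_j(u_j)$, where the $K_j:\TT\to\RR$ need only be continuous and
unimodal on $[0,2\pi]$. Until the end of Section \ref{sec:local} we fix a joint
kernel and put
\[
F(\yy,t):=\Phi(t-y_0,\dots,t-y_n)\qquad(\yy\in\RR^n,\ y_0=0).
\]
The notions of the introduction keep their meaning. The function $\MM$ is
finite, continuous and periodic with respect to $\Lambda:=2\pi\ZZ^n$.

The $\Lambda$-translates of the sets $\oS_\sigma$, together with their faces,
form the standard (Freudenthal--Kuhn) triangulation $\cT$ of $\RR^n$, with
vertex set $\Lambda$. We call the members of $\cT$ \emph{faces}, and those of
dimension $n$ \emph{cells}. Faces are closed, and $V(\tau)$ denotes the vertex
set of a face $\tau$. The \emph{carrier} of a point is the smallest face
containing it. For $v\in\Lambda$ let $\lambda_v$ be the barycentric coordinate
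of $v$, extended by zero to the cells not containing $v$.

The set of $t\in\RR$ with $(t-y_0,\dots,t-y_n)\in Q$ is the possibly empty
interval
\[
I(\yy):=\Bigl[\max_{0\le j\le n}y_j,\ 2\pi+\min_{0\le j\le n}y_j\Bigr].
\]
For $v\in\Lambda$ we define, with $\max\emptyset:=-\infty$,
\[
\psi_v(\yy):=\max_{t\in I(\yy-v)}F(\yy,t)=\psi_0(\yy-v),\qquad
P_v:=\{\yy:I(\yy-v)\ne\emptyset\}.
\]
Then $P_v$ is a convex polytope, whose interior consists of the points $\yy$
for which $I(\yy-v)$ has positive length.

\begin{lemma}\label{lem:psi}
\begin{abc}
\item The function $\psi_v$ satisfies $\psi_v\le\MM$, is continuous on $P_v$,
and is quasi-concave on $\RR^n$. It is strictly quasi-concave if $\Phi$ is.
\item If $\yy$ lies in a cell $T$, then the intervals $I(\yy-v)$, $v\in V(T)$,
are the $n+1$ arcs of $\yy$, and $I(\yy-v)$ has length $2\pi\lambda_v(\yy)$.
Thus the numbers $\psi_v(\yy)$, $v\in V(T)$, are the arc maxima.
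\item If $\yy$ lies in a face $\tau$, then
$\MM(\yy)=\max_{v\in V(\tau)}\psi_v(\yy)$.
\end{abc}
\end{lemma}

\begin{proof}
(a) The inequality is clear. Continuity holds because $F$ and the endpoints of
$I(\yy)$ are continuous. Let $\yy\ne\yy'$, and let $\psi_0(\yy)$ and
$\psi_0(\yy')$ be finite and attained at $t$ and $t'$. The points $(t-y_j)_j$
and $(t'-y'_j)_j$ lie in $Q$, and they are different since $y_0=y_0'$. The
(strict) quasi-concavity of $\Phi$ on the segment between them gives that of
$\psi_0$ between $\yy$ and $\yy'$. (This is the argument of
\cite[Section 7]{FNR}.)

(b) By periodicity let $T=\oS_\sigma$. Put $y_{\sigma(0)}:=0$ and
$y_{\sigma(n+1)}:=2\pi$. The vertices of $T$ are $v_0,\dots,v_n$, where the
coordinate $\sigma(k)$ of $v_i$ is $0$ for $k\le i$ and $2\pi$ for $k>i$. Hence
$I(\yy-v_i)=[y_{\sigma(i)},y_{\sigma(i+1)}]$ and
$y_{\sigma(k)}=2\pi\sum_{i<k}\lambda_{v_i}(\yy)$.

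(c) The arcs of positive length cover $\TT$, and by (b) they belong to vertices
of $\tau$.
\end{proof}

For a face $\tau$ we put
\[
m(\tau):=\max_{\yy\in\tau}\ \min_{v\in V(\tau)}\psi_v(\yy).
\]
By continuity, $m(\oS)=m(S)$ and $M(S)=\min_{\oS}\MM$. A proper face $\tau$ of
$\oS$ arises by gluing some consecutive nodes together, and $m(\tau)$ is the
maximin value of the glued system.

\section{Equioscillation points and the minimax value}\label{sec:value}

Here we express the minimax values through maximin values. One inequality comes
from the KKM lemma \cite{KKM}: \emph{if closed sets $C_v$ are indexed by the
vertices of a simplex, and every face is covered by the sets indexed by its own
vertices, then the $C_v$ have a common point.}

\begin{prp}\label{prp:KKM}
Every face $\tau$ contains a point $\ee$ with $\psi_v(\ee)=\MM(\ee)$ for all
$v\in V(\tau)$. In particular, $\min_\tau\MM\le m(\tau)$, and every closed
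simplex contains an equioscillation point.
\end{prp}

\begin{proof}
By Lemma \ref{lem:psi}, the sets $C_v:=\{\yy\in\tau:\psi_v(\yy)\ge\MM(\yy)\}$,
$v\in V(\tau)$, are closed and satisfy the condition of the KKM lemma.
\end{proof}

For sums of strictly concave kernels, the existence of equioscillation points
is \cite[Theorem 10.4]{FNR}. The opposite inequalities rest on a construction
familiar from the proof of the nerve theorem.

\begin{lemma}\label{lem:bary}
Let $X$ be a union of cells. Suppose that a convex set $U_v\subseteq\RR^n$ is
given for each vertex $v\in X$, and a point
$\pp_\tau\in\bigcap_{v\in V(\tau)}U_v$ for each face $\tau\subseteq X$. Let
$g:X\to\RR^n$ be the continuous map which sends the barycenter of each $\tau$
to $\pp_\tau$ and is affine on each simplex of the barycentric subdivision.
Then for every face $\tau\subseteq X$ and every $\xx\in\tau$ there is
$v\in V(\tau)$ with
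\[
g(\xx)\in\conv\{\pp_{\tau'}:v\in\tau'\subseteq\tau\}\subseteq U_v .
\]
\end{lemma}

\begin{proof}
The point $\xx$ is a convex combination of the barycenters of a chain of faces
$\{v\}=\tau_0\subset\dots\subset\tau_k=\tau$, and every $\pp_{\tau_i}$ lies in
$U_v$.
\end{proof}

Part (a) of the next theorem is, in view of Lemma \ref{lem:psi}, an application
of a lemma of Balitskiy \cite{Bal}, see also \cite{LX}. By that lemma, if a
convex body contains a translate of each simplex of a triangulation of $\RR^n$
with bounded diameters, then every translate of the body contains a vertex. We
give the proof in full.

\begin{thm}\label{thm:value}
For every joint kernel the following hold.
\begin{abc}
\item $M=\min_\sigma m(S_\sigma)$.
\item For every simplex $S$ we have $M(S)=\min_\tau m(\tau)$, where $\tau$ runs
over the faces of $\oS$, including $\oS$. Hence $S$ has the Sandwich Property
if and only if $m(S)\le m(\tau)$ for all these faces.
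\end{abc}
\end{thm}

\begin{proof}
In each part let $c$ be the minimum on the right-hand side. Proposition
\ref{prp:KKM} shows that the left-hand side is at most $c$. The sets
$U_v:=\{\psi_v\ge c\}=U_0+v$ are convex, and $\MM\ge c$ on each of them. So it
suffices to show that they cover $\RR^n$ in case (a), and $\oS$ in case (b).

(a) Every face $\tau$ lies in a cell $T$, and $m(T)\ge c$. Hence there is a
point $\pp_\tau\in\bigcap_{v\in V(\tau)}U_v$. Choosing it for one face in each
$\Lambda$-orbit and translating, we arrange that $\pp_{\tau+v}=\pp_\tau+v$ for
$v\in\Lambda$. Let $g:\RR^n\to\bigcup_vU_v$ be given by Lemma \ref{lem:bary}.
Then $g(\xx)-\xx$ is periodic, hence bounded. For any $\yy\in\RR^n$, the map
$\xx\mapsto\yy+\xx-g(\xx)$ sends a large closed ball into itself. By Brouwer's
theorem it has a fixed point $\xx$, and then $g(\xx)=\yy$.

(b) Now the points $\pp_\tau$ can be chosen in $\tau$. The resulting map
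$g:\oS\to\bigcup_vU_v$ sends every face into itself. Given $\yy\in\oS$, the KKM
lemma therefore applies to the sets
$\{\xx\in\oS:\lambda_v(g(\xx))\ge\lambda_v(\yy)\}$. A common point $\xx$ of
these sets satisfies $g(\xx)=\yy$. Finally, the Sandwich Property means
$m(S)\le M(S)$.
\end{proof}

\section{Distribution of local minima of $\MM$}\label{sec:local}

We now describe all local minima when $\Phi$ is strictly quasi-concave. As in
the Perturbation Lemma of \cite[Section 6]{FNR}, we compare the number of
extremal arcs with the number of free parameters. The new difficulty is that
nodes may coincide and that the maximum may be attained at a node.

\begin{prp}\label{prp:localequi}
If $\Phi$ is strictly quasi-concave, then every local minimum point $\ww$ of
$\MM$ is an equioscillation point.
\end{prp}

\begin{proof}
Let $c:=\MM(\ww)$, let $\tau$ be the carrier of $\ww$, and let $d:=\dim\tau$.
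The nodes form $d+1$ clusters of coinciding nodes, and $V(\tau)$ indexes the
$d+1$ arcs of positive length between them. The set
$A:=\{v\in V(\tau):\psi_v(\ww)=c\}$ is not empty. Suppose that $\ww$ does not
equioscillate. We define a linear space $H$ of displacements $\va\in\RR^n$,
where $a_0:=0$.

If $A\ne V(\tau)$, let $H$ consist of the displacements which are constant on
each cluster. Then $\dim H=d\ge|A|$.

If $A=V(\tau)$, then some degenerate arc $\{\xi\}$ has $F(\ww,\xi)<c$. The
cluster at $\xi$ contains at least two nodes, and we divide it into two
non-empty groups. Let $H$ consist of the displacements which are constant on
each of these groups and on each of the other clusters. Then $\dim H=d+1=|A|$.

For small $\va\in H$, the torus is covered by the arcs $I(\ww+\va-v)$,
$v\in V(\tau)$, together with a short arc near $\xi$ in the second case. By
continuity, $F(\ww+\va,\cdot)<c$ on all of these arcs, except possibly those
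with $v\in A$.

For $v\in A$ we have $\ww\in\inter P_v$. The set
$O_v:=\{\yy\in\inter P_v:\psi_v(\yy)>c\}$ is open and convex and does not
contain $\ww$. So there is a linear functional $\ell_v$ with
$\ell_v(\yy-\ww)>0$ for all $\yy\in O_v$. Since $1\le|A|\le\dim H$, all but one
of these functionals vanish at some $\va\in H\setminus\{0\}$. Changing the sign
of $\va$ if necessary, we get $\ell_v(\va)\le0$ for all $v\in A$. Thus
$\psi_v(\ww+h\va)\le c$ for $v\in A$ and all small $h>0$. Equality is
impossible, because strict quasi-concavity would then give
$\psi_v(\ww+h\va/2)>c$. Hence $\MM(\ww+h\va)<c$ for small $h>0$, a
contradiction.
\end{proof}

The point $\ww$ may belong to many cells. We show next that it solves the
maximin problem in at least one of them.

\begin{prp}\label{prp:localcell}
If $\Phi$ is strictly quasi-concave and $\ww$ is a local minimum point of
$\MM$, then $m(T)=\MM(\ww)$ for some cell $T\ni\ww$.
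\end{prp}

\begin{proof}
Let $c:=\MM(\ww)$ and let $X$ be the union of the cells containing $\ww$. By
Proposition \ref{prp:localequi}, $\psi_v(\ww)=c$ for every vertex $v\in X$. In
particular $m(T)\ge c$ for these cells. Suppose that $m(T)>c$ for all of them.
The sets $U_v:=\{\psi_v>c\}$ are convex and do not contain $\ww$, and Lemma
\ref{lem:bary} applies to them. It gives a map $g:X\to\RR^n\setminus\{\ww\}$.

Take a closed ball $B$ about $\ww$ so small that the concentric ball of twice
the radius meets only faces containing $\ww$, and that $\MM\ge c$ on this
larger ball. For $\xx\in\partial B$, the points $\xx$ and $\xx':=2\xx-\ww$ have
the same carrier $\tau$, and $\ww\in\tau$. By Lemma \ref{lem:psi}(c), some
$v\in V(\tau)$ has $\psi_v(\xx')\ge c$. Strict quasi-concavity gives
$\psi_v(\xx)>c$. Therefore the continuous functions
\[
\mu_v(\xx):=\lambda_v(\xx)\max\{\psi_v(\xx)-c,0\}
\]
have a positive sum on $\partial B$, and
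$h(\xx):=\sum_v\mu_v(\xx)v\big/\sum_v\mu_v(\xx)$ defines a continuous map
$h:\partial B\to X$.

We have $\xx\in U_v$ for every vertex $v$ of the carrier of $h(\xx)$. By Lemma
\ref{lem:bary}, $g(h(\xx))\in U_v$ for one of these vertices. Hence the segment
from $\xx$ to $g(h(\xx))$ avoids $\ww$, and the inclusion
$\partial B\to\RR^n\setminus\{\ww\}$ is homotopic to $g\circ h$. But $X$ is
star-shaped, so $g\circ h$ is homotopic to a constant in
$\RR^n\setminus\{\ww\}$, while the inclusion is not.
\end{proof}

\section{Uniqueness of equioscillation points}\label{sec:unique}

We return to sums of concave kernels. The arguments of this section work with
any field $J$, so we use the setting \eqref{eq:FJ}. After relabeling the
kernels, the node systems with a given cyclic order are represented by
\[
L:=\{\yy\in\RR^{n+1}:y_0\le y_1\le\dots\le y_n\le y_0+2\pi\}.
\]
We extend the indices to $\ZZ$ by $y_{j+n+1}:=y_j+2\pi$ and $K_{j+n+1}:=K_j$,
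and put
\[
I_i(\yy):=[y_i,y_{i+1}],\qquad m_i(\yy):=\max_{t\in I_i(\yy)}F(\yy,t).
\]
Since $F$ is upper semicontinuous, so are the $m_i$. The function $\MM$ is also
a supremum of continuous functions, hence it is continuous. It is finite
because $J$ is finite at some point which is not a node.

Given weights $r_0,\dots,r_n>0$, consider the \emph{slices}
\[
L_\theta:=\Bigl\{\yy\in L:\sum_{j=0}^nr_jy_j=\theta\Bigr\}\qquad(\theta\in\RR).
\]

\begin{lemma}\label{lem:slice}
Every slice contains an equioscillation point.
\end{lemma}

\begin{proof}
The slice is an $n$-dimensional simplex with barycentric coordinates
$(y_{i+1}-y_i)/2\pi$, $i=0,\dots,n$. Since the arcs of positive length cover
$\TT$, the KKM lemma applies to the closed sets
$\{\yy\in L_\theta:m_i(\yy)\ge\MM(\yy)\}$.
\end{proof}

Let $Y\subseteq L$ be the set where all $m_i$ are finite. On $Y$ put
$\Delta_i:=m_{i-1}-m_i$, so that $\sum_{i=0}^n\Delta_i=0$. Inequalities between
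node systems are meant coordinatewise. The next lemma is a finite difference
version of the sign pattern of the Jacobian found in \cite[Section 9]{FNR}.

\begin{lemma}\label{lem:compare}
Let the kernels be strictly concave. Let $\xx,\zz\in Y$ satisfy $\xx\le\zz$,
$\xx\ne\zz$ and $x_i=z_i$. Then $\Delta_i(\zz)\le\Delta_i(\xx)$. If equality
holds, then $z_i$ is the only maximum point of $F(\zz,\cdot)$ on
$I_{i-1}(\zz)$.
\end{lemma}

\begin{proof}
Let $s$ be any maximum point of $F(\zz,\cdot)$ on $I_{i-1}(\zz)$, and let $t$
be a maximum point of $F(\xx,\cdot)$ on $I_i(\xx)$. Then $s\in I_{i-1}(\xx)$
and $t\in I_i(\zz)$. For $i-n\le j\le i-1$ we have
$x_j\le z_j\le s\le t\le x_j+2\pi$, so concavity on $[0,2\pi]$ gives
\begin{equation}\label{eq:four}
K_j(s-z_j)+K_j(t-x_j)\le K_j(s-x_j)+K_j(t-z_j).
\end{equation}
For $j=i$ this is an identity. Summing over $j$ and adding $J(s)+J(t)$, we get
\[
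m_{i-1}(\zz)+m_i(\xx)\le F(\xx,s)+F(\zz,t)\le m_{i-1}(\xx)+m_i(\zz),
\]
where all terms are finite. This is the first assertion. If $s<z_i$, then
$s<t$, and \eqref{eq:four} is strict for every $j$ with $x_j<z_j$.
\end{proof}

The device of taking the maximum of two configurations in the next proof is
borrowed from Aubry--Mather theory.

\begin{prp}\label{prp:ordered}
Let the kernels be strictly concave. If $\xx,\yy\in Y$ and
$\Delta_i(\xx)=\Delta_i(\yy)$ for all $i$, then $\xx\le\yy$ or $\yy\le\xx$.
\end{prp}

\begin{proof}
Otherwise the coordinatewise maximum $\zz\in L$ of $\xx$ and $\yy$ differs from
both. We first check that $\zz\in Y$. Fix $i$, and let $k$ be the least integer
with $z_k=z_i$. By symmetry we may assume $z_k=x_k$. Then $x_j=z_j$ for
$k\le j\le i$, so $I_i(\xx)\subseteq I_i(\zz)$. If $j>i$ and
$z_j\in I_i(\xx)$, then $z_j\le x_{i+1}\le x_j\le z_j$. Thus every $z_j$ lying
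in $I_i(\xx)$ equals $x_j$. It follows that $F(\zz,\cdot)$ is finite at each
point of $I_i(\xx)$ where $F(\xx,\cdot)$ is finite. So $m_i(\zz)>-\infty$.

For each $i$ we have $z_i=x_i$ or $z_i=y_i$, and Lemma \ref{lem:compare} gives
$\Delta_i(\zz)\le\Delta_i(\xx)=\Delta_i(\yy)$. Both sides sum to zero over a
period, so equality holds for all $i$. By the same lemma,
$F(\zz,z_{i-1})\le F(\zz,z_i)$ for all $i$, with strict inequality if
$z_{i-1}<z_i$. Going once around the torus gives a contradiction.
\end{proof}

\begin{corollary}\label{cor:unique}
For strictly concave kernels and any field, each slice $L_\theta$ contains
exactly one equioscillation point. Its coordinates are non-decreasing Lipschitz
functions of $\theta$.
\end{corollary}

\begin{proof}
Existence is Lemma \ref{lem:slice}. Let $\xx\in L_\theta$ and
$\yy\in L_{\theta'}$ equioscillate, where $\theta\le\theta'$. Proposition
\ref{prp:ordered} gives $\xx\le\yy$, whence
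$0\le r_j(y_j-x_j)\le\theta'-\theta$ for all $j$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and some examples}\label{sec:proof}

We can now assemble the proof of the main result. Afterwards we discuss its
sharpness.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) The formula for $M$ is Theorem \ref{thm:value}(a). Let $S$ be optimal, and
let $\ww\in\oS$ be any equioscillation point; one exists by Proposition
\ref{prp:KKM}. Then
\[
M\le M(S)\le\MM(\ww)=\mm(\ww)\le m(\oS)=M,
\]
which gives all the remaining assertions.

(b) Let $\xx,\yy\in\oS$ be equioscillation points. After relabeling we regard
them as points of $L$, with $J=0$. Adding a suitable constant to all the nodes
of $\yy$ gives an equioscillation point in the slice of $\xx$. By Corollary
\ref{cor:unique} this point is $\xx$. Since $x_0=y_0=0$, we get $\xx=\yy$.

We saw in (a) that the equioscillation point of an optimal simplex minimizes
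$\MM$. Conversely, by Propositions \ref{prp:localequi} and \ref{prp:localcell},
every minimum point equioscillates and lies, modulo $\Lambda$, in the closure
of an optimal simplex.

Let $S$ be optimal and let $\ww\in\oS$ equioscillate. If
$\xx\in\oS\setminus\{\ww\}$ had $\mm(\xx)=M$, then Lemma \ref{lem:psi} would
give $\mm((\xx+\ww)/2)>M=m(\oS)$. So $\mm(\xx)<M$. If $\yy\in\oS$ has
$\MM(\yy)=M$, then $\yy$ equioscillates, so $\mm(\yy)=M$ and $\yy=\ww$.

(c) Suppose that $\ww$ equioscillates and $w_i=w_j=\xi$ in $\TT$, where
$i\ne j$. Then $\{\xi\}$ is one of the arcs, so $G:=F(\ww,\cdot)$ attains its
finite maximum at $\xi$. Hence $D_+G(\xi)\le0\le D_-G(\xi)$. On the other hand,
\[
D_+G(\xi)-D_-G(\xi)=\sum_{k:\,w_k=\xi}\gamma_k
-\sum_{k:\,w_k\ne\xi}\bigl(D_-K_k-D_+K_k\bigr)(\xi-w_k).
\]
The first sum is at least $\gamma_i+\gamma_j$. The second is finite and at most
$\sum_{k\ne i,j}\kappa_k$. By \eqref{eq:pair} the difference is positive, a
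contradiction.
\end{proof}

The proof of (a) is valid for every joint kernel. The proof of (b) is valid for
strictly quasi-concave joint kernels, apart from the uniqueness in simplexes
that are not optimal.

\begin{example}
If equality is allowed in \eqref{eq:pair}, then Theorem \ref{thm:FNR} fails,
even for strictly concave kernels. Let $n=2$, and on $[0,2\pi]$ put
\[
q(t):=t(2\pi-t),\qquad K_1:=K_2:=q,\qquad
K_0(t):=q(t)+4\pi\min\{t,2\pi-t\}.
\]
Then $\gamma_1+\gamma_2=8\pi=\kappa_0$, and the other two pairs satisfy
\eqref{eq:pair}. For $\ww=(\pi,\pi)$ and $|s|\le\pi$ we have
$F(\ww,\pi+s)=5\pi^2-3s^2$. For all other $\yy\in\TT^2$ we have
$F(\yy,\pi)>K_0(\pi)=5\pi^2$. Thus $\ww$ is the only minimum point, and it lies
in no open simplex. A similar construction in \cite[Section 6]{FNR} gives an
equioscillation point with coinciding nodes.
\end{example}

\begin{example}
Let $K_0=K_1=q$ and $K_2=0$. The maximum of $F(\yy,\cdot)$ on an arc of length
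$\ell$ between $y_0$ and $y_1$ is $2q(\ell/2)$. So every point $(\pi,y_2)$
minimizes $\MM$, but $(\pi,\pi/4)$ does not equioscillate. Thus a single kernel
that is not strictly concave can destroy (b).
\end{example}

\section{External fields: proof of Theorem \ref{thm:field}}\label{sec:field}

We use the notation of Section \ref{sec:unique}. Since there are finitely many
cyclic orders, (ii) implies (i). We prove (iii)$\Rightarrow$(ii) first and
(i)$\Rightarrow$(iii) afterwards.

\subsection{Multiples of one kernel}
We need the weighted majorization inequality, which goes back to Fuchs
\cite{Fuchs}.

\begin{lemma}\label{lem:fuchs}
Let $K:[0,b]\to[-\infty,\infty)$ be continuous, and finite and concave on
$(0,b)$. Let $u_1\le\dots\le u_p$ and $u'_1,\dots,u'_p$ lie in $[0,b]$, and let
$\omega_1,\dots,\omega_p>0$. Suppose that
$E_l:=\sum_{j\le l}\omega_j(u_j-u'_j)\ge0$ for all $l$. If $E_p=0$, or if $K$
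is non-decreasing, then $\sum_j\omega_jK(u'_j)\le\sum_j\omega_jK(u_j)$.
\end{lemma}

\begin{proof}
By contracting all points towards $b/2$ and passing to the limit, we may assume
that they lie in $(0,b)$. The slopes $g_j:=D_+K(u_j)$ are non-increasing in
$j$. Concavity and summation by parts give
\[
\sum_j\omega_j\bigl(K(u_j)-K(u'_j)\bigr)\ge\sum_jg_j\omega_j(u_j-u'_j)
=\sum_{l<p}(g_l-g_{l+1})E_l+g_pE_p\ge0.\qedhere
\]
\end{proof}

The Sandwich Property turns out to hold on each slice, provided that the slices
are formed with the right weights.

\begin{thm}\label{thm:slices}
Let $K$ be any concave kernel, let $K_j=r_jK$ with $r_j>0$, and let $J$ be any
field. Form the slices with the weights $r_j$. Then every equioscillation point
$\ee\in L_\theta$ satisfies
\[
\min_{L_\theta}\MM=\MM(\ee)=\max_{L_\theta}\mm .
\]
\end{thm}

\begin{proof}
It suffices to show that $\mm(\yy)\le\MM(\xx)$ for all $\xx,\yy\in L_\theta$.
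Extend the weights periodically, and define $d_k$, $k\in\ZZ$, by $d_0:=0$ and
$d_k-d_{k-1}=r_k(y_k-x_k)$. As $\xx$ and $\yy$ lie in the same slice, this
sequence has period $n+1$. Choose $i$ with $d_i$ maximal. Then $x_i\le y_i$ and
$y_{i+1}\le x_{i+1}$, so $I_i(\yy)\subseteq I_i(\xx)$. For $t\in I_i(\yy)$,
apply Lemma \ref{lem:fuchs} with $b=2\pi$, $p=n+1$ and
\[
u_l=t-x_{i+1-l},\qquad u'_l=t-y_{i+1-l},\qquad\omega_l=r_{i+1-l}.
\]
Here $E_l=d_i-d_{i-l}\ge0$ and $E_{n+1}=0$. We obtain $f(\yy,t)\le f(\xx,t)$,
and hence $m_i(\yy)\le m_i(\xx)$.
\end{proof}

By periodicity and semicontinuity, $\MM$ has a minimum point and $\mm$ has a
maximum point in $L$. By Lemma \ref{lem:slice} and Theorem \ref{thm:slices},
each of them can be replaced by an equioscillation point of its slice. Additive
constants are immaterial, so (iii) implies (ii).

\subsection{All other systems of kernels}
In the rest of this section the kernels are non-constant. Each of them then has
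positive slope near $0$ and negative slope near $2\pi$. So, as a periodic
function, it is either singular at $0$ or satisfies $D_-K_j(0)<0<D_+K_j(0)$.

Let $\yy\in\TT^{n+1}$ have distinct nodes, and let $I$ be one of its arcs. Call
the pair $(\yy,I)$ \emph{loose} if there is a unit vector $\va\in\RR^{n+1}$
such that $\sum_ja_jK_j(\cdot-y_j)$ is non-decreasing in the interior of every
arc other than $I$. Otherwise call it \emph{rigid}. By compactness of the unit
sphere, a limit of loose pairs with distinct nodes is loose. Thus rigidity
persists under small changes of the nodes.

\begin{lemma}\label{lem:rigid}
If {\rm(iii)} fails, then there is a rigid pair.
\end{lemma}

\begin{proof}
After relabeling, $K_1$ is not of the form $rK_0+\beta$ with $r>0$. Both
kernels are concave and not affine, so no non-trivial linear combination of
them is constant on $(0,2\pi)$.

Put $y_0=y_1=0$. Choose distinct points $y_2,\dots,y_n\in(0,2\pi)$ such that
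$K_k$ is differentiable at $y_j-y_k$ whenever $j\ge2$ and $k\ne j$. This is
possible because a concave function has only countably many corners. Move $y_1$
to $\delta$ or to $-\delta$, where $\delta>0$ is small, and let $I$ be the
short arc between $y_0$ and $y_1$. Suppose that all these pairs are loose.
Letting $\delta\downarrow0$ along suitable sequences, we obtain unit vectors
$\va$ (from $y_1=\delta$) and $\vb$ (from $y_1=-\delta$) such that
\[
A:=\sum_ja_jK_j(\cdot-y_j)\quad\text{and}\quad
B:=\sum_jb_jK_j(\cdot-y_j)\qquad(y_0=y_1=0)
\]
are non-decreasing on each component of $(0,2\pi)\setminus\{y_2,\dots,y_n\}$.

Consider any combination $C=\sum_jc_jK_j(\cdot-y_j)$ with this monotonicity
property. It is bounded above just to the right of each node and bounded below
just to the left of it. So it cannot have the same infinite limit from both
sides. This has two consequences.
\begin{enumerate}[(1)]
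\item We have $c_j=0$ for every singular $K_j$ with $j\ge2$. Hence $C$ is
continuous and non-decreasing on all of $(0,2\pi)$.
\item Either both or neither of the terms $c_0K_0$, $c_1K_1$ are unbounded. In
the latter case $C$ is finite and continuous on $\TT$, hence constant.
\end{enumerate}

We claim that $A$ or $B$ is constant. If not, then by (2) the kernel $K_1$ is
singular and $a_1b_1\ne0$. The node $y_1=\delta$ is the left endpoint of an arc
other than $I$, and monotonicity on that arc forces the coefficient of $K_1$ to
be non-negative. Likewise, $y_1=-\delta$ is the right endpoint of such an arc,
and the coefficient is non-positive. So $a_1>0>b_1$. The combination
$|b_1|A+a_1B$ has no $K_1$ term, so it is constant by (2). By (1), both $A$ and
$B$ are then constant. This proves the claim.

Say $A$ is constant. For $j\ge2$, all terms of $A$ except the $j$th are
differentiable at $y_j$, while $K_j$ is not differentiable at $0$. Therefore
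$a_j=0$. So $a_0K_0+a_1K_1$ is constant and $(a_0,a_1)\ne(0,0)$, a
contradiction.
\end{proof}

Rigidity will produce a local minimum. To make it global we need one more
lemma. For a permutation $\rho$ of $\{0,\dots,n\}$, define $\ww^\rho$ by
$w^\rho_{\rho(j)}:=w_j$. Call $\rho$ a \emph{symmetry} if all differences
$K_{\rho(j)}-K_j$ are constant on $(0,2\pi)$. These constants sum to zero, so
in this case $f(\ww^\rho,\cdot)=f(\ww,\cdot)$ for all $\ww$.

\begin{lemma}\label{lem:generic}
There is a dense set of points $\ww\in\TT^{n+1}$ with distinct nodes and with
the following property: if $f(\yy,\cdot)\le f(\ww,\cdot)$ on $\TT$, then
$\yy=\ww^\rho$ for some symmetry $\rho$.
\end{lemma}

\begin{proof}
For any permutation $\rho$, the set
$Z_\rho:=\{\ww:f(\ww^\rho,\cdot)=f(\ww,\cdot)\}$ is closed. If it has an
interior point, then moving one node at a time shows that each
$K_{\rho(j)}-K_j$ is locally constant on $(0,2\pi)$, so $\rho$ is a symmetry.
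Hence the points with distinct nodes which lie in $Z_\rho$ only for symmetries
$\rho$ form a dense open set. After removing a null set, we may also require
that $K_k$ be differentiable at $w_j-w_k$ for all $j\ne k$. Take such a point
$\ww$, and let $f(\yy,\cdot)\le f(\ww,\cdot)$.

We first show that equality holds. Let $\Sigma$ be the set of indices of the
singular kernels. For $j\in\Sigma$ we have $f(\yy,w_j)=-\infty$, so
$w_j=y_{\eta(j)}$ for some $\eta(j)\in\Sigma$. Since the $w_j$ are distinct,
$\eta$ is a permutation of $\Sigma$. Comparing the two sums near $w_j$, we see
that $K_{\eta(j)}-K_j$ is bounded above on $(0,2\pi)$. These differences add up
to zero, so each of them is bounded. Away from the nodes,
\[
f(\yy,t)-f(\ww,t)=\sum_{j\in\Sigma}(K_{\eta(j)}-K_j)(t-w_j)
+\sum_{j\notin\Sigma}\bigl(K_j(t-y_j)-K_j(t-w_j)\bigr).
\]
All terms are bounded, and each of the two sums has integral zero over $\TT$.
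The left-hand side is non-positive, so continuity gives
$f(\yy,\cdot)=f(\ww,\cdot)$.

At each $w_j$, the function $f(\ww,\cdot)$ is either $-\infty$ or has left
derivative smaller than right derivative. But $f(\yy,\cdot)$ is finite and
concave near every point which is not a node of $\yy$. So the $n+1$ distinct
points $w_j$ are all nodes of $\yy$, that is, $\yy=\ww^\rho$ for some
permutation $\rho$. Then $\ww\in Z_\rho$, so $\rho$ is a symmetry.
\end{proof}

\begin{proof}[Proof of {\rm(i)}$\Rightarrow${\rm(iii)}]
Suppose that (iii) fails. Since rigidity is stable, there is a rigid pair
$(\ww,I)$ with $\ww$ as in Lemma \ref{lem:generic}. For $t$ in
$\Omega:=\TT\setminus\{w_0,\dots,w_n\}$ put
$\varphi(\yy,t):=f(\yy,t)-f(\ww,t)$.

Let $\va$ be a unit vector. The function $\sum_ja_jK_j(\cdot-w_j)$ is locally
Lipschitz on $\Omega$, and it fails to be non-decreasing in some arc other than
$I$. So there is $t\in\Omega\setminus I$ at which all the functions
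$K_j(\cdot-w_j)$ are differentiable and $\sum_ja_jK_j'(t-w_j)<0$. Thus
$\varphi(\cdot,t)$ is differentiable at $\ww$, with positive derivative in the
direction $\va$. By compactness of the unit sphere, there are a finite set
$E\subseteq\Omega\setminus I$ and an open neighborhood $U$ of $\ww$ such that
\begin{equation}\label{eq:near}
\max_{t\in E}\varphi(\yy,t)>0\qquad(\yy\in U\setminus\{\ww\}).
\end{equation}
Let $U^*$ be the union of the images of $U$ under all symmetries. For
$\yy\notin U^*$, Lemma \ref{lem:generic} and continuity give $t\in\Omega$ with
$\varphi(\yy,t)>0$. By compactness, there are a finite set $E'\subseteq\Omega$
and $\varepsilon>0$ such that
\begin{equation}\label{eq:far}
\max_{t\in E'}\varphi(\yy,t)>\varepsilon\qquad(\yy\in\TT^{n+1}\setminus U^*).
\end{equation}

Choose $R\in\RR$ with $f(\ww,\cdot)\ge R$ on $E\cup E'$. Choose a continuous
$\chi:\TT\to[0,1]$ with $\chi=1$ on $I$ and $\chi=0$ on $E$. Then
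\[
J:=-\max\{f(\ww,\cdot),R\}-\varepsilon\chi
\]
is a continuous real-valued field. It satisfies
$F(\ww,\cdot)\le-\varepsilon\chi$ on $\TT$, and
$F(\yy,t)=\varphi(\yy,t)-\varepsilon\chi(t)$ for $t\in E\cup E'$. Hence
$\MM(\ww)=0$. By \eqref{eq:near} and \eqref{eq:far}, $\MM(\yy)>0$ unless
$\yy=\ww^\rho$ for a symmetry $\rho$. So every minimum point has the same arcs
and the same function $F$ as $\ww$. Since $F(\ww,\cdot)\le-\varepsilon$ on $I$,
no minimum point equioscillates.
\end{proof}

\section{An application: Sums of translates on the interval}
\label{sec:interval}

We close with two results in Fenton's setting. A \emph{monotone kernel} is a
continuous function $K:[-1,1]\to[-\infty,\infty)$ which is finite away from
$0$, concave and non-increasing on $[-1,0)$, and concave and non-decreasing on
$(0,1]$. For such kernels and an upper bounded $J:[0,1]\to[-\infty,\infty)$,
put
\[
F(\yy,t):=J(t)+f(\yy,t),\qquad f(\yy,t):=\sum_{j=1}^nK_j(t-y_j)
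\qquad(\yy\in[0,1]^n).
\]
The nodes cut $[0,1]$ into closed intervals $I_0(\yy),\dots,I_n(\yy)$, numbered
from left to right, and $m_i(\yy)$ is the supremum of $F(\yy,\cdot)$ on
$I_i(\yy)$. The simplexes $S_\sigma\subseteq[0,1]^n$ and the other notions of
the introduction are defined accordingly.

The minimax theorems of \cite{Fenton,Sbornik,JMAA} concern multiples of one
kernel. For concave fields, as in \cite{Fenton}, the kernels may be different.

\begin{thm}
Let $K_1,\dots,K_n$ be arbitrary monotone kernels. Let $J$ be continuous on
$[0,1]$, and finite and concave on $(0,1)$. Then all assertions of Theorem
\ref{thm:main}{\rm(a)} hold, with $M:=\min_{[0,1]^n}\MM$.
\end{thm}

\begin{proof}
For $v\in\{0,1\}^n$, let $\psi_v(\yy)$ be the maximum of $F(\yy,t)$ over those
$t\in[0,1]$ which satisfy $t\ge y_j$ whenever $v_j=0$ and $t\le y_j$ whenever
$v_j=1$. These conditions define a convex set of pairs $(\yy,t)$ on which $F$
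is concave. So $\psi_v$ is concave on $[0,1]^n$, and $\psi_v\le\MM$. On
$\oS_\sigma$, the functions $\psi_v$ with $v\in V(\oS_\sigma)$ are the interval
maxima. The proof of Proposition \ref{prp:KKM} therefore gives an
equioscillation point in every $\oS_\sigma$, and
$M\le c:=\min_\sigma m(S_\sigma)$.

For each face $\tau$ of the triangulated cube, choose $\pp_\tau\in[0,1]^n$ with
$\psi_v(\pp_\tau)\ge c$ for all $v\in V(\tau)$. If a coordinate is identically
$0$ or identically $1$ on $\tau$, give that coordinate of $\pp_\tau$ the same
value. By monotonicity of the kernels, this decreases none of the numbers
$\psi_v(\pp_\tau)$, $v\in V(\tau)$. The map $g$ of Lemma \ref{lem:bary}, with
$U_v=\{\psi_v\ge c\}$, now sends every facet of the cube into itself. By the
Poincar\'e--Miranda theorem, a continuous map with this property takes every
value in the cube. Hence $M\ge c$. The rest follows as in Section
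\ref{sec:proof}.
\end{proof}

The next statement is conjectured in \cite[Section 2]{Ural} for upper
semicontinuous fields, and the case of general fields is posed there as a
question. For upper semicontinuous fields it was known when $K$ is singular
\cite{Sbornik} and when $n\le3$ \cite{Ural}.

\begin{thm}
Let $K$ be a monotone kernel, strictly concave on $(-1,0)$ and on $(0,1)$. Let
$K_j=r_jK$ with $r_j>0$, and let $J$ be any upper bounded function. If
$\xx\ne\yy$ lie in $\oS_{\mathrm{id}}$ and all their interval maxima are
finite, then $m_i(\yy)<m_i(\xx)$ and $m_k(\yy)>m_k(\xx)$ for some $i$ and $k$.
\end{thm}

\begin{proof}
By symmetry it suffices to find $i$. Let $d_l:=\sum_{j=1}^lr_j(y_j-x_j)$ for
$l=0,\dots,n$, and choose $i$ with $d_i$ maximal. Then
$I_i(\yy)\subseteq I_i(\xx)$. For $t\in I_i(\yy)$ we apply Lemma
\ref{lem:fuchs} twice on $[0,1]$, with the corresponding weights $r_j$.
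\begin{itemize}
\item For the first $i$ nodes we use $K$, with $u_l=t-x_{i+1-l}$ and
$u'_l=t-y_{i+1-l}$. Here $E_l=d_i-d_{i-l}\ge0$.
\item For the other nodes we use $K(-\,\cdot)$, with $u_l=x_{i+l}-t$ and
$u'_l=y_{i+l}-t$. Here $E_l=d_i-d_{i+l}\ge0$.
\end{itemize}
This gives $f(\yy,t)\le f(\xx,t)$. The same index $i$ works for
$\zz:=(\xx+\yy)/2$ in place of $\yy$, and $I_i(\yy)\subseteq I_i(\zz)$. So also
$f(\zz,t)\le f(\xx,t)$. If $f(\yy,t)$ is finite, strict concavity now gives
\[
f(\xx,t)+f(\yy,t)<2f(\zz,t)\le2f(\xx,t),
\]
that is, $f(\yy,t)<f(\xx,t)$.

The set $C:=\{t\in I_i(\yy):f(\yy,t)\ge m_i(\yy)-1-\sup J\}$ is compact, and
$m_i(\yy)=\sup_CF(\yy,\cdot)$. On $C$ the function $f(\xx,\cdot)-f(\yy,\cdot)$
is continuous and positive, hence at least some $\delta>0$. Therefore
$m_i(\xx)\ge m_i(\yy)+\delta$.
\end{proof}

\end{document}
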